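\documentclass[aps,prd,preprint,showkeys]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Long inflation and smooth cosmological phase transitions\\
in the Ho\v{r}ava-Lifshitz gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the $z=3$ Ho\v{r}ava-Lifshitz gravity, with no inflaton, has an
open set of homogeneous solutions which inflate for any prescribed number of
e-foldings, then decelerate, and finally accelerate again. The inflation is
driven by the spatial curvature, which stays nearly constant in an
anisotropically expanding Nil geometry. No negative energy density is required,
and the mechanism works even with the detailed balance condition. In an explicit
family of models we prove that the acceleration changes sign exactly twice and
that the late universe is nearly flat and isotropic. The early anisotropy is
necessary: in a Robertson-Walker universe with dust and radiation, an
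accelerated era followed by appreciable deceleration lasts less than $4.6$
e-foldings, whatever the curvature couplings are.
\end{abstract}

\keywords{Ho\v{r}ava-Lifshitz gravity, inflation, Bianchi cosmology}

\maketitle

\section{Introduction}

The Ho\v{r}ava-Lifshitz (HL) gravity~\cite{horava} achieves power-counting
renormalizability by giving time the scaling dimension of the $z$th power of a
length. Its action remains quadratic in time derivatives, while its potential
contains up to $2z$ spatial derivatives, with $z=3$ as the minimal choice. The
potential may be restricted by the detailed balance condition or left
general~\cite{svw}. In a curved Robertson-Walker (RW) universe, its higher terms
behave as a dark radiation proportional to $a^{-4}$~\cite{calcagni,kk} and a
dark scalar proportional to $a^{-6}$.

Son and Kim~\cite{sk} asked whether these terms can produce the whole sequence
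of accelerated, decelerated, and again accelerated expansion. They obtained this
sequence by giving up the detailed balance condition and taking the dark scalar
energy to be negative. They also noted that their first accelerated era falls
short of 60 e-foldings, and left this as an open problem. Later studies of the
RW equations found bouncing and oscillating universes~\cite{mmk,sk2}. Long
inflation has been obtained by adding an inflaton~\cite{zhw,asu}, or by passing
to $F(R)$ extensions whose actions are no longer quadratic in time
derivatives~\cite{cnoot,enos}. There are also proposals to dispense with
inflation~\cite{mukohyama,bramberger}. To our knowledge, long inflation with an
exit has not been derived from the HL potential itself.

The difficulty is that isotropic expansion dilutes the curvature which drives
it. This need not happen in the Nil geometry, or Bianchi type II, whose
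curvature is constant when the expansion rates are in the ratio $2:1:1$.
Exponentially expanding metrics of this type were found by
Kaloper~\cite{kaloper} for an axion with a Chern-Simons coupling, and by Barrow
and Hervik~\cite{bh} in fourth-order gravity, where they are
unstable~\cite{bh2}. We borrow this geometry from them. In the HL gravity,
Bianchi models have been studied mainly in connection with the singularity and
its avoidance~\cite{mmk9,gk,hlu}. In particular, Giani and
Kamenshchik~\cite{gk} solved the type II equations for potentials of a single
order in the curvature. The inflation found below comes from a competition
between different orders, so it is absent in those models.

In this paper we solve the problem of Ref.~\cite{sk} within the same action. In
section~\ref{sec:set}, we bound the number of e-foldings in RW universes for
every $z$, and then derive the equations for the Nil geometry. In
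section~\ref{sec:vac}, we find vacuum solutions with arbitrarily long inflation
and prove that it ends. In section~\ref{sec:pt}, we add matter and a
cosmological constant and follow the solutions to the infinite future. The
results and their limitations are discussed in section~\ref{sec:dis}.

\section{Cosmological setting}
\label{sec:set}

We use the action and the couplings of Ref.~\cite{sk},
\begin{equation}
\label{action}
I=\frac{2}{\kappa^2}\int dt\,d^3x\sqrt g\,N
\left[K_{ij}K^{ij}-\lambda K^2-U\right]+I_\text{mat},
\end{equation}
where $N$ is the lapse, $K_{ij}$ is the extrinsic curvature, and
\begin{equation}
\label{pot}
\begin{aligned}
U={}&\alpha+\beta R+\gamma_1R^2+\gamma_2R_{ij}R^{ij}
+\xi\varepsilon^{ijk}R_{im}\nabla_jR_k^m\\
&+\sigma_1R^3+\sigma_2RR_{ij}R^{ij}+\sigma_3R_i^jR_j^kR_k^i
+\sigma_4\nabla_iR\nabla^iR+\sigma_5\nabla_iR_{jk}\nabla^iR^{jk}.
\end{aligned}
\end{equation}
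Any vacuum energy of the matter is included in $\alpha$. We assume
$c^2=-\beta>0$, $\lambda\ge1$ and $\alpha\ge0$, and define
\begin{equation}
\ell=\sqrt{\frac{3\lambda-1}{2}}\ge1,\qquad
H_\Lambda^2=\frac{\alpha}{6\ell^2}.
\end{equation}
The symbols $\rho$ and $p$ denote the energy density and the pressure of the
matter multiplied by $\kappa^2/(12\ell^2)$.

\subsection{Robertson-Walker metric}

Let us first see why the RW metric cannot give long inflation. On slices of
constant curvature, a potential with at most $2z$ derivatives is a polynomial of
degree at most $z$ in $k/a^2$. With dust and radiation, the Friedmann equation
for $z\ge2$ therefore has the form
\begin{equation}
\label{rw}
\dot a^2=H_\Lambda^2a^2+\sum_{j=0}^{d}c_ja^{-j},\qquad d=2z-2 .
\end{equation}
We allow the $c_j$ to be arbitrary real numbers. Suppose that the universe
expands with $\ddot a\ge0$ from $a_i$ to $a_e$, where $\ddot a=0$ and
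$\dot a=\dot a_e>0$. Suppose also that the following deceleration reduces
$\dot a^2$ to $(1-\theta)\dot a_e^2$ at some $a>a_e$, with $0<\theta\le1$.

Put $y=a_e/a$ and $X=a_e/a_i$. Then
$f(y)\equiv\dot a^2/\dot a_e^2=Ay^{-2}+P(y)$, where $A\ge0$ and $P$ is a
polynomial of degree at most $d$. Let $M$ be the maximum of $|P|$ on $[0,X]$.
Markov's inequality~\cite{be} states that
\begin{equation}
|dP/dy|\le mM\quad\text{on }[0,X],\qquad m=2d^2/X .
\end{equation}
Since $df/dy=0$ at $y=1$, we have $A\le mM/2$. On $[1,X]$ we have $0\le f\le1$,
and hence $-A\le P\le1$. On $[0,1]$, $P$ differs from $P(1)$ by at most $mM$.
Thus $M\le\max(1,mM/2)+mM$, which gives $M\le1/(1-m)$ if $m<2/3$. In that case,
for all $y\le1$,
\begin{equation}
f(y)\ge A+P(1)-mM\ge1-\frac{m}{1-m},
\end{equation}
so that $m\ge\theta/(1+\theta)$. The last inequality is trivially true if
$m\ge2/3$. The number of e-foldings therefore obeys
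\begin{equation}
\label{nogo}
\mathcal N=\ln X\le\ln\left[8(z-1)^2\left(1+\frac1\theta\right)\right].
\end{equation}
Even if we ask only that $\dot a^2$ be halved, Eq.~\eqref{nogo} gives
$\mathcal N\le\ln96<4.6$ for $z=3$, and 60 e-foldings would need
$z>2\times10^{12}$. No choice of the curvature couplings can repair the
isotropic model.

\subsection{Nil geometry}

Consider instead the diagonal Bianchi class A metrics
\begin{equation}
\label{metric}
ds^2=-N^2c^2dt^2+\sum_{j=1}^3a_j^2(t)(\omega^j)^2,\qquad
d\omega^1=e_1\,\omega^2\wedge\omega^3\quad\text{and cyclic},
\end{equation}
with $e_j=0,\pm1$. The structure constants of the orthonormal frame are
$n_1=e_1a_1/(a_2a_3)$ and its cyclic permutations. The potential is a polynomial
in them, with $U=\alpha+O(n_j^2)$.

This ansatz can be substituted into the action. Indeed, the rotations by $\pi$
about the three frame axes are symmetries, so the momentum constraints and the
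off-diagonal equations hold identically. Invariant vector fields are divergence
free in class A, so the spatial integrations by parts leave no extra terms. We
set $N=1$ after the variation.

The Nil geometry has $(e_1,e_2,e_3)=(1,0,0)$. Its potential does not depend on
$a_2/a_3$, so we may consistently put
\begin{equation}
a_1=ae^{2\phi},\qquad a_2=a_3=ae^{-\phi},\qquad
n\equiv n_1=\frac{e^{4\phi}}{a}.
\end{equation}
The general metric~\eqref{metric} will be restored in section~\ref{sec:pt}.

Let $\vartheta=a_1\omega^1$ and $h_{ij}=g_{ij}-\vartheta_i\vartheta_j$, and let
$J_{ij}$ be the area form of $h_{ij}$. Then
$\nabla_i\vartheta_j=\frac n2J_{ij}$ and
\begin{equation}
R_{ij}=\frac{n^2}{2}(\vartheta_i\vartheta_j-h_{ij}),\qquad
\nabla_iR_{jk}=\frac{n^3}{2}(J_{ij}\vartheta_k+J_{ik}\vartheta_j).
\end{equation}
It follows that $\nabla_iR_{jk}\nabla^iR^{jk}=n^6$ and
$\varepsilon^{ijk}R_{im}\nabla_jR^m_k=n^5$. The sign of the latter can be
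reversed by reversing the orientation. Writing $U=6\ell^2(H_\Lambda^2+V)$, we
obtain
\begin{equation}
\label{V}
6\ell^2V(n)=\frac{c^2}{2}n^2+\frac{\gamma_1+3\gamma_2}{4}n^4+\xi n^5
+\left(\sigma_5-\frac{\sigma_1+3\sigma_2+\sigma_3}{8}\right)n^6 .
\end{equation}
This agrees with the type II limit of the type IX potential of
Ref.~\cite{mmk9}.

The matter is a fluid with $\rho\ge0$ and a continuously differentiable equation
of state satisfying
\begin{equation}
\label{eos}
p(0)=0,\qquad 0\le dp/d\rho\le1/3 .
\end{equation}
This covers the mixture of dust and radiation in Ref.~\cite{sk}, for which
$\rho_r\propto\rho_m^{4/3}$. We also allow a viscous stress
$-2\eta(K_{ij}-\frac13Kg_{ij})$, which turns shear into heat as proposed by
Misner~\cite{misner}, with a constant rate $\Gamma=\kappa^2\eta/2\ge0$. The
viscosity is optional, and all the proofs include $\Gamma=0$.

With $H=\dot a/a$ and $S=\dot\phi/\ell$, the kinetic term is
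$K_{ij}K^{ij}-\lambda K^2=6\ell^2(S^2-H^2)$. Let $u=\ln n$, let a subscript $u$
denote $d/du$, and let a prime denote the derivative with respect to
$\tau=\ln(a/a_i)$. The equations of motion are
\begin{align}
H^2&=S^2+V+\rho+H_\Lambda^2,\label{friedmann}\\
u'&=4\ell S/H-1,\label{eq:u}\\
S'&=-(3+\Gamma/H)S-2\ell V_u/H,\label{eq:S}\\
\rho'&=-3(\rho+p)+2\Gamma S^2/H.\label{eq:rho}
\end{align}
The equation for $a$ follows by differentiating Eq.~\eqref{friedmann}. In terms
of the deceleration parameter $q=-a\ddot a/\dot a^2=-1-H'/H$, it reads
\begin{equation}
\label{eq:q}
qH^2=2S^2+\tfrac12V_u-V+\tfrac12(\rho+3p)-H_\Lambda^2 .
\end{equation}

We use the usual normalized variables~\cite{we}, together with the logarithmic
slope of the potential,
\begin{equation}
\Sigma=\frac SH,\qquad
(\Omega_V,\Omega_\rho,\Omega_\Lambda)=\frac{(V,\rho,H_\Lambda^2)}{H^2},\qquad
s(n)=\frac{V_u}{V}.
\end{equation}
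Note that $s\to2$ as $n\to0$. Equation~\eqref{eq:S} becomes
\begin{equation}
\label{eq:Sigma}
\Sigma'=-(2-q+\Gamma/H)\Sigma-2\ell s\,\Omega_V .
\end{equation}

\section{Phase plane analyses}
\label{sec:vac}

In this section we set $\rho=H_\Lambda=\Gamma=0$ and work where $V>0$. Then
$\Omega_V=1-\Sigma^2$, and the dynamics reduces to the planar system
\begin{equation}
\label{plane}
u'=4\ell\Sigma-1,\qquad \Sigma'=-(1-\Sigma^2)D,\qquad
D=3\Sigma+\left(2\ell-\tfrac12\Sigma\right)s,
\end{equation}
with
\begin{equation}
\label{q:vac}
q=2-(1-\Sigma^2)\left(3-\tfrac12s\right).
\end{equation}

\subsection{Fixed points and exit from inflation}

The fixed points are given by
\begin{equation}
\label{fix}
\Sigma=\Sigma_*\equiv\frac1{4\ell},\qquad
s(n_*)=s_*\equiv-\frac{2}{8\lambda-3},
\end{equation}
and in terms of these constants
\begin{equation}
\label{D}
D=\left(3-\tfrac12s_*\right)(\Sigma-\Sigma_*)
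+\left(2\ell-\tfrac12\Sigma\right)(s-s_*).
\end{equation}
Each fixed point has $q=-1$ and represents the exact solution
\begin{equation}
\label{exact}
a_1\propto e^{3H_*t/2},\qquad a_2=a_3\propto e^{3H_*t/4},\qquad
H_*^2=\frac{V(n_*)}{1-\Sigma_*^2}.
\end{equation}
All three directions expand exponentially although there is no cosmological
constant. The eigenvalues $\chi$ of the Jacobian matrix satisfy
$\chi^2+3\chi+8\ell^2(1-\Sigma_*^2)^2s_u=0$. Thus the fixed point is a saddle
for $s_u<0$ and an attractor for $s_u>0$.

We shall call a solution \emph{inflationary} while $|1+q|<10^{-2}$ and the three
ratios $\dot a_j/(a_jH)$ differ from $(\frac32,\frac34,\frac34)$ by less than
$10^{-2}$. This is much stronger than $\ddot a>0$. During $\mathcal N$
inflationary e-foldings of $a$, every $a_j$ gains more than $0.74\,\mathcal N$
e-foldings.

To obtain an exit, consider initial data $(n_i,\Sigma_i)$ such that
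\begin{equation}
\label{data}
-1<\Sigma_i<\Sigma_*,\qquad V>0\ \text{ and }\ s>s_*\quad
\text{for }0<n\le n_i .
\end{equation}
The line $\Sigma=-1$ is invariant, and Eq.~\eqref{D} gives $\Sigma'<0$ on
$\Sigma=\Sigma_*$ for $n\le n_i$. Hence $-1<\Sigma<\Sigma_*$ and $u'<0$ for all
$\tau\ge0$.

If $u$ had a finite limit, the boundedness of $u''$ would force $u'\to0$, that
is, $\Sigma\to\Sigma_*$. By Eq.~\eqref{D}, $\Sigma'$ would then tend to a
negative constant, which is impossible. Therefore $n\to0$ and $s\to2$. It
follows that $D-(2\Sigma+4\ell)\to0$, so that eventually $D\ge1$, and
\begin{equation}
\label{exit}
n\to0,\qquad\Sigma\to-1,\qquad\Omega_V\to0,\qquad q\to2 .
\end{equation}
Every orbit satisfying Eq.~\eqref{data} thus ends in a decelerating Kasner
regime.

\subsection{Arbitrarily long inflation}

Suppose that the couplings satisfy the condition
\begin{equation}
\label{crit}
V>0\ \text{ on }(0,\bar n]\quad\text{and}\quad s(\bar n)\le s_*
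\qquad\text{for some }\bar n>0,
\end{equation}
and let $n_*$ be the smallest root of $s=s_*$. All data with $n_i<n_*$ and
$-1<\Sigma_i<\Sigma_*$ satisfy Eq.~\eqref{data}. By continuous dependence on the
data, those sufficiently close to the fixed point remain inflationary for any
prescribed number $\mathcal N$ of e-foldings. They form an open set, and we call
their orbits \emph{type A}.

Condition~\eqref{crit} holds whenever $V$ has a positive zero, since
$s\to-\infty$ as the first such zero is approached from below. This can occur
under the detailed balance condition, for which the relevant couplings
are~\cite{horava,sk}
\begin{equation}
\begin{gathered}
\beta=\frac{\kappa^4\mu^2\Lambda_W}{16(3\lambda-1)},\quad
\gamma_1=\frac{\kappa^4\mu^2(1-4\lambda)}{64(3\lambda-1)},\quad
\gamma_2=\frac{\kappa^4\mu^2}{16},\quad
\xi=-\frac{\kappa^4\mu}{4\zeta^2},\\
(\sigma_1,\sigma_2,\sigma_3,\sigma_5)=\frac{\kappa^4}{8\zeta^4}(1,-5,6,2),
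\end{gathered}
\end{equation}
with $\Lambda_W<0$. Choosing the orientation so that $\mu\zeta^2>0$, we find
\begin{equation}
6\ell^2V=\frac{3\kappa^4}{8\zeta^4}\,n^4\left(n-\frac{\mu\zeta^2}{3}\right)^2
+\frac{\kappa^4\mu^2n^2}{32(3\lambda-1)}
\left(|\Lambda_W|-\frac{n^2}{24}\right).
\end{equation}
This is nonpositive at $n=\mu\zeta^2/3$ if $|\Lambda_W|\le\mu^2\zeta^4/216$, and
then Eq.~\eqref{crit} holds. The orbits themselves stay in the region $V>0$. As
usual with detailed balance, the negative bare cosmological constant has to be
compensated by the vacuum energy of the matter.

However, $V$ need not vanish at any $n>0$. Our main example is
\begin{equation}
\label{couplings}
\xi=0,\qquad\gamma_1+3\gamma_2=-\frac{4bc^2}{n_0^2},\qquad
\sigma_5-\frac{\sigma_1+3\sigma_2+\sigma_3}{8}=\frac{c^2}{2n_0^4},
\end{equation}
where $n_0$ is an arbitrary scale and $4/5\le b<1$. With $x=n^2/n_0^2$, it gives
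\begin{equation}
\label{family}
V=\frac{c^2n_0^2}{12\ell^2}\,x(1-2bx+x^2)>0,\qquad
s=2-\frac{4x(b-x)}{1-2bx+x^2}.
\end{equation}
Equivalently, $s=4+2\sinh(\ln x)/[\cosh(\ln x)-b]$, whose derivative has the
sign of $1-b\cosh(\ln x)$. Put $r=\sqrt{1-b^2}$. Then $s$ decreases on
$(0,x_m)$ and increases on $(x_m,1)$, where $x_m=(1-r)/b\ge1/2$, and its minimum
is $4-2/r$. Condition~\eqref{crit} therefore holds on the whole interval
\begin{equation}
\label{bstar}
b_*\le b<1,\qquad b_*^2=1-\frac{4}{(4-s_*)^2}.
\end{equation}
For $\lambda=1$ we have $s_*=-2/5$ and $b_*=\sqrt{96}/11\simeq0.89$.

The data of type A approach the fixed point as $\mathcal N$ grows. We can avoid
this by taking $b$ slightly below $b_*$, where the saddle and the attractor have
just merged and left a bottleneck~\cite{strogatz}. The same device underlies
inflection-point inflation with a scalar field~\cite{baumann}. For an explicit
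estimate, take
\begin{equation}
\label{delta}
\lambda=1,\qquad r=\frac{10}{22-5\delta},\qquad0<\delta\le10^{-6},
\end{equation}
so that the minimum of $s$ is $s_*+\delta$.

Let $v=\frac12\ln(x/x_m)$ and $w=v'=4\Sigma-1$. For $|v|\le1/250$ we have
\begin{equation}
0<s-s_*=\delta+\frac{4b^2\sinh^2v}{r(\cosh2v-r\sinh2v-b^2)}
\le\delta+36v^2\equiv F(v).
\end{equation}
Here we used $r>5/11$ and $b^2<4/5$, which make the numerator at most $3.21v^2$
and the denominator at least $r^2(r-0.0081)>0.092$. Equations~\eqref{plane} and
\eqref{D} give
\begin{equation}
w'=-\frac{16}{5}(1-\Sigma^2)\left[w+\frac{5(15-w)}{32}(s-s_*)\right].
\end{equation}

In the strip $|v|\le1/250$, $-5F\le w\le0$, we have $|w|<0.003$. Therefore
$\frac{16}{5}(1-\Sigma^2)\ge3$ and $\frac5{32}(15-w)<2.35$. Also,
Eq.~\eqref{q:vac} gives $|1+q|<0.002$, so the whole strip is inflationary. On
its upper edge $w'<0$, while on its lower edge
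\begin{equation}
(w+5F)'\ge3(5-2.35)F-1800vF\ge0.75F>0 .
\end{equation}
An orbit can thus leave the strip only through $v=-1/250$. Now take any data in
the open set
\begin{equation}
\label{typeB}
\frac1{500}<v_i<\frac1{250},\qquad-180v_i^2<w_i<0,
\end{equation}
which lies in the strip and does not shrink as $\delta\to0$. These data satisfy
Eq.~\eqref{data}, and we call their orbits \emph{type B}. Since $|v'|\le5F$ in
the strip, they are inflationary for
\begin{equation}
\label{efolds}
\mathcal N\ge\int_{-1/250}^{1/500}\frac{dv}{5(\delta+36v^2)}
\ge\frac{\arctan12+\arctan24}{30\sqrt\delta}
>\frac{1}{10\sqrt\delta}\ge100 .
\end{equation}

\subsection{Uniqueness of the first transition}
\label{sec:first}

For the potential~\eqref{family}, $q$ has exactly one zero along these orbits.
To prove this, we only need Eq.~\eqref{data} together with $\Sigma_i>0$, $x_i<1$
and $s(x_i)<0$. These hold for type B, and for type A data close to the fixed
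point.

First consider the time before $\Sigma$ reaches zero. From Eq.~\eqref{family},
$2-s\ge0.28$ at $x=1/10$, so $s<26/15$ on $[1/10,x_i]$. Since
$0\le\Sigma\le1/4$, Eq.~\eqref{q:vac} gives $q<0$ as long as $x\ge1/10$. On the
other hand, for $x\le1/5$ we have $2-s\le4x/(1-x)\le1$. There $D\ge2\ell$, and
\begin{equation}
\frac{d\Sigma}{du}=\frac{(1-\Sigma^2)D}{1-4\ell\Sigma}\ge2 .
\end{equation}
Hence $\Sigma$ reaches zero at some $x\ge\frac15e^{-1/4}>\frac1{10}$, and $q<0$
up to and including that moment.

At that moment $D=2\ell s\ge0$, which implies $x<x_m$. From then on $s'>0$.
Whenever $D=0$ we have $D'=(2\ell-\Sigma/2)s'>0$, so $D$ remains nonnegative.
Thus $\Sigma\le0$ and $\Sigma'\le0$, and
\begin{equation}
q'=(6-s)\Sigma\Sigma'+\tfrac12(1-\Sigma^2)s'>0 .
\end{equation}
Since $q\to2$, it has exactly one zero, and this zero is simple.

\section{Cosmological phase transitions}
\label{sec:pt}

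We now restore the matter and take $H_\Lambda>0$. Fix a vacuum orbit of type A
or B which is inflationary on $0\le\tau\le\mathcal N$. By Eq.~\eqref{exit}, we
can choose a later time $\tau_K$ at which $\Sigma<0$ and $\Omega_V<1/20$. We
take it so late that, on $0<n\le2n(\tau_K)$,
\begin{equation}
\label{IR}
V>0,\qquad|s-2|\le\tfrac15,\qquad|V_{uu}|\le5V,\qquad
\sup\frac{V}{n^2}\le2\inf\frac{V}{n^2}.
\end{equation}

Consider the solution of Eqs.~\eqref{friedmann}--\eqref{eq:rho} with the same
$(n_i,\Sigma_i)$. Let $\tau_R$ be the first time after $\tau_K$ at which
$Y\equiv\Omega_\rho+\Omega_\Lambda$ equals $1/10$. The subscripts $i$, $K$ and
$R$ will refer to $\tau=0$, $\tau_K$ and $\tau_R$. Define
\begin{equation}
\label{small}
\epsilon_i=\frac{\Gamma+H_\Lambda}{H_i}+\Omega_{\rho,i},\qquad
\epsilon=\frac{\Gamma+H_\Lambda}{H_K}+\Omega_{\rho,K},\qquad
\Delta=\left[\left(\epsilon\ln\frac1\epsilon\right)^{2\ell}
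\frac{H_K}{H_\Lambda}\right]^{4/3}.
\end{equation}
Below, $C$ denotes positive constants which depend only on $\lambda$.

Our main result is that, if $\epsilon_i$ is below a threshold depending only on
the vacuum orbit, the following statements hold for every equation of
state~\eqref{eos}.
\begin{enumerate}
\item[(i)] The solution expands forever and is inflationary for
$0\le\tau\le\mathcal N$.
\item[(ii)] It decelerates throughout the Kasner stage
$\tau_K\le\tau\le\tau_R$, which ends at a finite time with
\begin{equation}
\label{HR}
\max\left(\Gamma,\;H_K\Omega_{\rho,K}^{3/2}\right)\le H_R
\le100\,H_K\,\epsilon\ln\frac1\epsilon .
\end{equation}
\item[(iii)] For all $\tau\ge\tau_R$ we have $\Omega_V\le C\Delta$. As
$\tau\to\infty$, $H\to H_\Lambda$ and $q\to-1$.
\item[(iv)] If $\Delta$ is below a threshold depending only on $\lambda$, then
$|\Sigma|\le C(a_R/a+\Delta)$ for $\tau\ge\tau_R$, and $q$ has exactly one zero
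after $\tau_K$. For the potential~\eqref{family}, $\ddot a$ then has exactly two
zeros on $\tau\ge0$, both simple, and its signs are $+,-,+$.
\end{enumerate}

\subsection{Inflationary stage and final state}

Equation~\eqref{eq:rho} gives $\rho'\le-3\rho+2\Gamma H$, and so
\begin{equation}
\label{rho:early}
0\le\rho\le\rho_ie^{-3\tau}+\tfrac23\Gamma\max H
\qquad\text{on }[0,\tau_K].
\end{equation}
On this compact interval the vacuum system is therefore perturbed by terms of
order $\epsilon_i$, uniformly in the equation of state. By Gronwall's
inequality, $u$, $\Sigma$, $q$ and $q'$ differ from their vacuum values by
$O(\epsilon_i)$, and $\epsilon=O(\epsilon_i)$. The inflationary stage and the
conditions at $\tau_K$ thus persist, and $Y_K<1/10$. For the
potential~\eqref{family}, the unique simple zero of $q$ found in
section~\ref{sec:first} persists as well.

After $\tau_K$, the shear cannot return to zero, because Eq.~\eqref{eq:S} gives
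$S'<0$ at $S=0$. Hence $\Sigma<0$ and $u'\le-1$, and Eq.~\eqref{IR} remains
valid. Equations~\eqref{friedmann} and \eqref{eq:q} give
$1+q=3\Sigma^2+\frac12s\Omega_V+\frac32(\rho+p)/H^2$, so that
\begin{equation}
\label{q:bounds}
3\Sigma^2\le1+q\le2+\Sigma^2 .
\end{equation}
In particular $H_\Lambda\le H\le H_K$, and the solution exists for all later
$\tau$ and $t$. Moreover,
\begin{equation}
(S^2+\rho)'\le-3(S^2+\rho)+4\ell V_u,
\end{equation}
and $V_u\to0$. Therefore $n$, $S$ and $\rho$ all tend to zero. This proves (i)
and the limits in (iii).

\subsection{Kasner stage and flatness}

As long as $Y\le1/10$ and $\Omega_V\le1/20$, we have $\Sigma^2\ge0.85$, and
hence $\Sigma<-0.9$ and $1+q>5/2$. It follows that
\begin{align}
(\ln\Omega_V)'&=s(4\ell\Sigma-1)+2(1+q)\le-2,\\
Y'&=2(1+q)Y-\frac{3(\rho+p)}{H^2}+\frac{2\Gamma}{H}\Sigma^2
\ge Y+\frac\Gamma H .
\end{align}
The first inequality preserves $\Omega_V\le1/20$. The second shows that
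$T=\tau_R-\tau_K$ is finite, since $Y_K>0$. Integrating both over the Kasner
stage, we get
\begin{equation}
\label{integrals}
\int_{\tau_K}^{\tau_R}(1-\Sigma^2)\,d\tau\le\frac1{40}+\frac1{10}=\frac18,
\qquad
\int_{\tau_K}^{\tau_R}\frac\Gamma H\,d\tau\le\frac1{10}.
\end{equation}
By Eq.~\eqref{q:bounds}, $0\le2-q\le3(1-\Sigma^2)$. During this stage we thus
have
\begin{equation}
\label{H:kasner}
H_K\le He^{3(\tau-\tau_K)}\le2H_K .
\end{equation}

Equation~\eqref{eq:rho} now gives $(\rho e^{3(\tau-\tau_K)})'\le4\Gamma H_K$.
Using also $\Omega_\Lambda\le H_\Lambda/H$, we find
$1/10=Y_R\le\epsilon(1+4T)e^{3T}$. Treating the cases $T\le\ln(1/\epsilon)$ and
$T>\ln(1/\epsilon)$ separately, we conclude for $\epsilon\le1/e$ that
\begin{equation}
\label{T}
e^{-3T}\le50\,\epsilon\ln(1/\epsilon).
\end{equation}
With Eq.~\eqref{H:kasner}, this is the upper bound in Eq.~\eqref{HR}.

For the lower bounds, $(\Gamma/H)'\le3\Gamma/H$ and Eq.~\eqref{integrals} give
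$\Gamma/H_R\le\epsilon+3/10<1$. Also, $\rho_R\ge\rho_Ke^{-4T}$ gives
$1/10\ge\Omega_{\rho,K}e^{2T}/4$, and hence
$H_R\ge H_Ke^{-3T}\ge H_K\Omega_{\rho,K}^{3/2}$. This proves (ii).

The inflation has not diluted the curvature, but the Kasner stage does. For all
$\tau\ge\tau_K$,
\begin{equation}
\left(\ln\frac{n^3}{H}\right)'=12\ell\Sigma+q-2\le-12\ell\Sigma^2 .
\end{equation}
By Eq.~\eqref{integrals}, $n^3/H$ falls at least by the factor
$e^{-12\ell(T-1/8)}$ before $\tau_R$, and it never grows afterwards. Using
Eqs.~\eqref{IR} and \eqref{T}, we obtain for all $\tau\ge\tau_R$
\begin{equation}
\label{flat}
\Omega_V\le\frac{e^\ell}{10}\left(\frac{H_K}{H}\right)^{4/3}e^{-8\ell T}
\le\frac{e^\ell}{10}\,50^{8\ell/3}\Delta .
\end{equation}
This completes the proof of (iii).

\subsection{Isotropization and the second transition}

Let $\nu=5\ell\sup_{\tau\ge\tau_R}\Omega_V\le C\Delta$.
Equations~\eqref{eq:Sigma} and \eqref{q:bounds} imply
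\begin{equation}
\label{shear}
|\Sigma|'\le-(1-\Sigma^2)|\Sigma|+\nu .
\end{equation}
At $\tau_R$ we have $\Sigma^2\le9/10$, and Eq.~\eqref{shear} preserves this
bound if $\nu<0.09$. Consequently $|\Sigma|\le(a_R/a)^{1/10}+10\nu$. Inserting
this estimate for $\Sigma^2$ in Eq.~\eqref{shear}, we get
\begin{equation}
|\Sigma|'\le-\left[1-2(a_R/a)^{1/5}\right]|\Sigma|+\nu+200\nu^2 .
\end{equation}
Since $(a_R/a)^{1/5}$ is integrable in $\tau$, it follows that
$|\Sigma|\le C(a_R/a+\Delta)$.

Next, differentiating Eq.~\eqref{eq:q} gives
\begin{equation}
\begin{aligned}
(qH^2)'={}&-4\left(3+\frac\Gamma H\right)S^2-8\ell\Sigma V_u
+\left(\tfrac12V_{uu}-V_u\right)u'\\
&+\frac12\left(1+3\frac{dp}{d\rho}\right)
\left[\frac{2\Gamma S^2}{H}-3(\rho+p)\right].
\end{aligned}
\end{equation}
By Eq.~\eqref{eos}, the terms containing $\Gamma$ have a nonpositive sum. Using
Eq.~\eqref{IR}, we find
\begin{equation}
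\frac{(qH^2)'}{H^2}\le-12\Sigma^2-\frac32\Omega_\rho+C\Omega_V .
\end{equation}
At a zero of $q$, Eq.~\eqref{eq:q} gives
$\Omega_\Lambda\le2\Sigma^2+\Omega_\rho+\Omega_V$, and so
$3\Sigma^2+2\Omega_\rho\ge1-2\Omega_V$. At any zero after $\tau_R$ we therefore
have
\begin{equation}
q'\le-\tfrac34+C\Delta<0
\end{equation}
for small $\Delta$. Since $q>0$ in the Kasner stage and $q\to-1$, there is
exactly one such zero. This proves (iv).

The smallness conditions are compatible with one another and with a long era of
fluid domination. Indeed, $H\ge H_R(a_R/a)^3$ implies
\begin{equation}
\label{fluid}
1-\Omega_\rho\le C\left(\frac{a_R}{a}\right)^2+C\Delta
+\left(\frac{H_\Lambda}{H_R}\right)^2\left(\frac{a}{a_R}\right)^6
\qquad(\tau\ge\tau_R).
\end{equation}
Let $h=H_\Lambda/H_i\to0$, and take $\Gamma=0$ and $\Omega_{\rho,i}=h^{3/5}$.
Then $\epsilon$ and $\Omega_{\rho,K}$ are both of order $h^{3/5}$, so that
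$\Delta\to0$, and Eq.~\eqref{HR} gives $H_\Lambda/H_R=O(h^{1/10})$. The choice
$\Gamma=h^{3/5}H_i$, $\Omega_{\rho,i}\le h^{3/5}$ also makes $\epsilon_i$,
$\Delta$ and $H_\Lambda/H_R$ tend to zero. In either case, by
Eq.~\eqref{fluid}, the second acceleration is preceded by arbitrarily many
e-foldings in which $\Omega_\rho$ is arbitrarily close to one.

\subsection{Closed universes and other Bianchi types}

Finally, neither the exact Nil geometry nor the condition $a_2=a_3$ is
essential. For the general metric~\eqref{metric}, the variables are
$(n_1,n_2,n_3)$, two shear components $S_\pm$, and $\rho$, while $H>0$ is fixed
by the constraint. The resulting vector field is continuously differentiable,
also where some $n_j$ vanish. Near the origin, where $H=H_\Lambda$, it has the
form
\begin{equation}
\begin{gathered}
n_j'=\left[-1+O(S_\pm)\right]n_j,\qquad
S_\pm'=-\left(3+\frac\Gamma H\right)S_\pm+O(n_j^2),\\
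\rho'=-3(\rho+p)+O(S_\pm^2).
\end{gathered}
\end{equation}
All the eigenvalues at the origin are negative, so this de Sitter state is
asymptotically stable, as in general relativity~\cite{wald}.

Our solution converges to the origin. It thus enters an arbitrarily small
trapping neighborhood, in which $q<0$, at a finite time. All solutions with
nearby data follow it up to that time and enter the same neighborhood. They
share the $\mathcal N$ inflationary e-foldings, the simple zeros of $\ddot a$,
and, with a larger $C$, the late-time bounds on curvature and shear. The
behavior therefore occurs on an open set of diagonal class A data. Taking
$n_2,n_3>0$ gives closed universes with the topology of $S^3$.

\section{Discussion}
\label{sec:dis}

We have shown that the $z=3$ HL action can by itself drive any prescribed amount
of inflation, followed smoothly by a decelerated era and a second accelerated
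era. The shortage of e-foldings in Ref.~\cite{sk} is a consequence of isotropy,
as Eq.~\eqref{nogo} shows, and it disappears for the same action and the same
matter once the early universe is anisotropic.

The other two restrictions of that work are lifted as well. Long inflation and
its exit occur with the detailed balance couplings, although we have proved the
uniqueness of the first transition only for the potential~\eqref{family}.
Moreover, every term in the Friedmann equation~\eqref{friedmann} is nonnegative
along our Nil solutions. What the mechanism needs is a range in which $V$
decreases with the curvature. There the effective curvature fluid violates the
null energy condition, so the no-hair theorem~\cite{wald} does not apply.

For example, Eq.~\eqref{couplings} can be satisfied with
$\sigma_1=\sigma_2=\sigma_3=0$ and $\gamma_2=-3\gamma_1$. The RW dark scalar and
dark radiation, which are proportional to $9\sigma_1+3\sigma_2+\sigma_3$ and
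$3\gamma_1+\gamma_2$, then vanish altogether. For $\alpha=0$, tensor modes of
wave number $k$ around flat space obey
\begin{equation}
\omega^2=c^2k^2+\gamma_2k^4+\sigma_5k^6
=c^2k^2\left(1-\frac{3b}{2}\frac{k^2}{n_0^2}+\frac{k^4}{2n_0^4}\right).
\end{equation}
This is positive for $b^2<8/9$, a range which contains a neighborhood of $b_*$.

As in any model of inflation, a conserved fluid is strongly diluted. For
$\Gamma=0$ and $\mathcal N\ge60$, a hot era before nucleosynthesis would require
a trans-Planckian $H_i$. This is the reason for allowing dissipation, since
$H_R\ge\Gamma$ however long the inflation lasts. As an illustration, take
$\lambda=1$, $H_K=10^{13}$~GeV, $\Gamma=10^{-20}$~GeV and
$H_\Lambda=10^{-42}$~GeV, with $\epsilon\simeq10^{-33}$. The Kasner stage then
ends well before nucleosynthesis, and Eq.~\eqref{flat} gives $\Omega_V<10^{-5}$
at all later times. A constant viscosity is, of course, only a phenomenological
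description of reheating.

Several limitations remain. Long inflation requires tuning, of the initial data
for type A and of one coupling for type B, and the explicit set~\eqref{typeB} is
small. We have followed the solutions only to the future of the onset of
inflation, so we make no claim about the initial singularity, which the RW model
of Ref.~\cite{sk} avoids through a minimum scale. Finally, our stability
statement concerns diagonal homogeneous perturbations. Inhomogeneous modes on
the background~\eqref{exact}, including the scalar graviton, have not been
analyzed. Their stability and the anisotropy of their spectrum will decide
whether this expansion history can describe our universe.

\begin{thebibliography}{99}

\bibitem{horava}
P.~Ho\v{r}ava, Phys. Rev. D \textbf{79}, 084008 (2009), arXiv:0901.3775.

\bibitem{svw}
T.~P.~Sotiriou, M.~Visser, and S.~Weinfurtner,
Phys. Rev. Lett. \textbf{102}, 251601 (2009), arXiv:0904.4464.

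\bibitem{calcagni}
G.~Calcagni, JHEP \textbf{09}, 112 (2009), arXiv:0904.0829.

\bibitem{kk}
E.~Kiritsis and G.~Kofinas, Nucl. Phys. B \textbf{821}, 467 (2009),
arXiv:0904.1334.

\bibitem{sk}
E.~J.~Son and W.~Kim, \emph{Smooth cosmological phase transition in the
Ho\v{r}ava-Lifshitz gravity}, arXiv:1003.3055.

\bibitem{mmk}
K.~Maeda, Y.~Misonoh, and T.~Kobayashi, \emph{Oscillating universe in
Ho\v{r}ava-Lifshitz gravity}, arXiv:1006.2739.

\bibitem{sk2}
E.~J.~Son and W.~Kim, \emph{Note on nonsingular cyclic universes in the deformed
Ho\v{r}ava-Lifshitz gravity}, arXiv:1007.5371.

\bibitem{zhw}
T.~Zhu, Y.~Huang, and A.~Wang, \emph{Inflation in general covariant
Ho\v{r}ava-Lifshitz gravity without projectability}, arXiv:1208.2491.

\bibitem{asu}
S.~Arai, S.~Sibiryakov, and Y.~Urakawa, \emph{Inflationary perturbations with
Lifshitz scaling}, arXiv:1803.01352.

\bibitem{cnoot}
M.~Chaichian, S.~Nojiri, S.~D.~Odintsov, M.~Oksanen, and A.~Tureanu,
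\emph{Modified $F(R)$ Ho\v{r}ava-Lifshitz gravity: a way to accelerating FRW
cosmology}, arXiv:1001.4102.

\bibitem{enos}
E.~Elizalde, S.~Nojiri, S.~D.~Odintsov, and D.~S\'aez-G\'omez, \emph{Unifying
inflation with dark energy in modified $F(R)$ Ho\v{r}ava-Lifshitz gravity},
arXiv:1006.3387.

\bibitem{mukohyama}
S.~Mukohyama, \emph{Scale-invariant cosmological perturbations from
Ho\v{r}ava-Lifshitz gravity without inflation}, arXiv:0904.2190.

\bibitem{bramberger}
S.~F.~Bramberger, A.~Coates, J.~Magueijo, S.~Mukohyama, R.~Namba, and
Y.~Watanabe, \emph{Solving the flatness problem with an anisotropic instanton in
Ho\v{r}ava-Lifshitz gravity}, arXiv:1709.07084.

\bibitem{kaloper}
N.~Kaloper, Phys. Rev. D \textbf{44}, 2380 (1991).

\bibitem{bh}
J.~D.~Barrow and S.~Hervik, \emph{Anisotropically inflating universes},
arXiv:gr-qc/0511127.

\bibitem{bh2}
J.~D.~Barrow and S.~Hervik, \emph{On the evolution of universes in quadratic
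theories of gravity}, arXiv:gr-qc/0610013.

\bibitem{mmk9}
Y.~Misonoh, K.~Maeda, and T.~Kobayashi, \emph{Oscillating Bianchi IX universe in
Ho\v{r}ava-Lifshitz gravity}, arXiv:1104.3978.

\bibitem{gk}
L.~Giani and A.~Yu.~Kamenshchik, \emph{Ho\v{r}ava-Lifshitz gravity inspired
Bianchi-II cosmology and the mixmaster universe}, arXiv:1606.03243.

\bibitem{hlu}
J.~Hell, P.~Lappicy, and C.~Uggla, \emph{Bifurcations and chaos in
Ho\v{r}ava-Lifshitz cosmology}, arXiv:2012.07614.

\bibitem{be}
P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}
(Springer, New York, 1995), Chap.~5.

\bibitem{misner}
C.~W.~Misner, Astrophys. J. \textbf{151}, 431 (1968).

\bibitem{we}
J.~Wainwright and G.~F.~R.~Ellis (eds.), \emph{Dynamical Systems in Cosmology}
(Cambridge University Press, Cambridge, 1997).

\bibitem{strogatz}
S.~H.~Strogatz, \emph{Nonlinear Dynamics and Chaos} (Addison-Wesley, Reading,
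1994), Sec.~4.3.

\bibitem{baumann}
D.~Baumann, A.~Dymarsky, I.~R.~Klebanov, L.~McAllister, and P.~J.~Steinhardt,
Phys. Rev. Lett. \textbf{99}, 141601 (2007).

\bibitem{wald}
R.~M.~Wald, Phys. Rev. D \textbf{28}, 2118 (1983).

\end{thebibliography}

\end{document}
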